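\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\GL}{\mathrm{GL}_2(\C)}
\newcommand{\SL}{\mathrm{SL}_2(\C)}
\newcommand{\Lpos}{\Lambda^{+}_{\uparrow 1}\mathrm{M}_{2\times 2}(\C)}
\newcommand{\Luni}{\Lambda^{\R}_{r}\mathrm{GL}_2(\C)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}

\title[Unitarization by least squares]
{Unitarization of monodromy representations by least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

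\begin{abstract}
We give a short, self-contained proof of the theorem of Schmitt, Kilian,
Kobayashi and Rossman on the unitarization of loop group valued monodromy
representations. The unitarizer is obtained as the solution of a least
squares problem. No loop group decomposition is used, and the points at
which the unitarizer degenerates need no separate analysis.
\end{abstract}

\maketitle

\section{Introduction.}

In the method of Dorfmeister, Pedit and Wu \cite{DPW}, a surface of constant
mean curvature ({\sc cmc}) is recovered from the solution of a linear
{\sc ode} that depends on a spectral parameter $\lambda$. When the domain is
not simply connected, the first step in closing the surface is to conjugate
the monodromy of this equation into the unitary loop group. For a single
$\lambda$ on the unit circle this is a finite dimensional problem.

The main theorem of Schmitt, Kilian, Kobayashi and Rossman
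\cite[Theorem 9.1]{SKKR}, which also appears in \cite[Theorem 4.9]{Sch},
passes from pointwise solutions of that problem to one solution that is
analytic in $\lambda$. Their construction of trinoids rests on it. The
delicate feature is that the pointwise hypothesis may fail at finitely many
points of the circle, where the conjugating loop can be forced to become
singular. We reprove this theorem (Theorem~\ref{thm:main}) using only linear
algebra, Fourier series and orthogonal projection in a Hilbert space.

We keep the plan of \cite{Sch,SKKR}, which is to find a Hermitian form $X$
preserved by the monodromy and then to write $X=C^*C$. In those papers $X$ is
a section of a line bundle, which has to be made Hermitian and corrected at
its changes of sign. It is factored by means of a scalar Birkhoff
factorization with zeros, a triangular factorization, and the $r$-Iwasawa
decomposition \cite{PS,McI} on a smaller circle. Rossman and Schmitt
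\cite{RS} shorten the sign correction and treat $\mathrm{SL}_n(\C)$, by way
of Cholesky decompositions of analytic and meromorphic loops. Dorfmeister and
Wu \cite{DW} characterize the unitarizable finite sets of $\SL$-valued loops
and determine all their unitarizers.

The simplification comes from the normalization $\tr X=1$. It makes $X$ the
unique solution of a linear system, so that $X$ is automatically positive
definite and meromorphic. It also gives $X^{-1}\ge\Id$, so that the
holomorphic matrix functions which are square integrable with weight $X^{-1}$
form a Hilbert space, however $X$ degenerates. Up to a constant matrix, $C$
is the shortest element of this space with value $\Id$ at the origin. All its
properties follow from testing the minimum against two functions.

The tools are classical. The factorization $X=C^*C$ is an analytic case of
the theorem of Wiener and Masani \cite{WM}, which we do not assume. The least
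squares approach to such factorizations, including the argument that the
matrix $M$ below is constant, is due to Szeg\H{o} in the scalar case and to
Helson and Lowdenslager \cite{HL} for matrices. Regularity of the factor is
read off from Fourier coefficients in the spirit of the matrix
Fej\'er--Riesz theorem, see \cite{EJL}. A related minimum problem, with a
nonsingular weight, is used in \cite{BGKM} to estimate the metric of a
{\sc cmc} surface. The use of Schur's lemma, and the removal of poles by
boundedness, are as in \cite{Sch,SKKR,RS}.

\section{Loops}\label{sec:loops}

We follow the notation of \cite{SKKR}. Let $I_1=\{|\lambda|<1\}$ and
$A_r=\{r<|\lambda|<1/r\}$, and for a matrix function $F$ put
\[
  F^*(\lambda)=\overline{F(1/\bar\lambda)}^{\,t}.
\]
On $\bbS^1$ this is the conjugate transpose. A function on $\bbS^1$ is
\emph{analytic} (\emph{meromorphic}) if it is the restriction of a
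holomorphic (meromorphic) function on some $A_r$. Both classes are preserved
by $*$. Since a pole on the circle is not square integrable,
\begin{equation}\label{eq:pole}
  \text{\emph{a square integrable meromorphic function on $\bbS^1$
  is analytic.}}
\end{equation}

Let $\calB\subset\GL$ be the group of upper triangular matrices with positive
diagonal entries. Two sets of loops occur in the theorem:
\begin{enumerate}
\item $\Lpos$ consists of the analytic maps
$C:\bbS^1\to\mathrm{M}_{2\times2}(\C)$ which are boundary values of a
holomorphic map $I_1\to\GL$ with $C(0)\in\calB$. Zeros of $\det C$ on
$\bbS^1$ are allowed.
\item For $0<r\le1$, $\Luni$ consists of the loops $F$ on $\{|\lambda|=r\}$
which extend holomorphically to a neighborhood of
$\{r\le|\lambda|\le1/r\}$ and satisfy $F^*=F^{-1}$ there.
\end{enumerate}
In \cite[Section 3]{SKKR} the last condition is printed as
$F^*=\det(F)F^{-1}$. The two agree when $\det F=1$. For other determinants
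the theorem can hold only with $F^*=F^{-1}$, which is the definition in
\cite{Sch} and is the identity established in the proof in \cite{SKKR}.

Integrals are over $\bbS^1$, with respect to normalized arc length. We write
$L^2_+$ for the square integrable matrix functions whose negative Fourier
coefficients vanish. Each $A=\sum_{k\ge0}A_k\lambda^k\in L^2_+$ is
holomorphic on $I_1$, with $A(0)=A_0$.

\section{Unitarization of analytic loops}\label{sec:uni}

Matrices $\calH_1,\dots,\calH_n\in\GL$ are \emph{simultaneously
unitarizable} if there is a $D\in\GL$ for which every $D\calH_jD^{-1}$ is
unitary, and \emph{nondegenerate} if some two of them do not commute.
Analytic loops which do not commute identically commute at only finitely many
points of $\bbS^1$, so it does not matter whether nondegeneracy is required
of the loops or of their values off a finite set.

\begin{theorem}[\cite{SKKR}]\label{thm:main}
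Let $\calH_1,\dots,\calH_n:\bbS^1\to\GL$ be analytic, and suppose that their
values are nondegenerate and simultaneously unitarizable at every point
outside a finite subset of $\bbS^1$. Then there are $C\in\Lpos$ and $s<1$
such that each $C\calH_jC^{-1}$ extends analytically over the zeros of
$\det C$ on $\bbS^1$ and belongs to $\Luni$ for all $r\in(s,1]$.
\end{theorem}

The proof takes two lemmas. The first produces the invariant form and the
second factors it.

\begin{lemma}\label{lem:form}
Under the hypotheses of Theorem~\ref{thm:main} there is a meromorphic matrix
function $X$ on $\bbS^1$ which, off a finite set, is Hermitian and satisfies
$0<X\le\Id$ and $\calH_j^*X\calH_j=X$ for all $j$.
\end{lemma}

\begin{proof}
Consider the linear system
\begin{equation}\label{eq:system}
  \calH_j^*X\calH_j=X\quad(j=1,\dots,n),\qquad \tr X=1 .
\end{equation}
Fix $\lambda$ outside the exceptional set, choose $D$ so that all
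$U_j=D\calH_jD^{-1}$ are unitary, and substitute $X=D^*SD$. The first $n$
equations say that $S$ commutes with every $U_j$. Then $S$ is scalar, since
otherwise the $U_j$ would lie in the span of $\Id$ and $S$ and would commute.
So at $\lambda$ the system has exactly one solution,
$X=D^*D/\tr(D^*D)$, and $0<X\le\Id$.

The coefficients of \eqref{eq:system} are analytic in $\lambda$. By
uniqueness, some four of its scalar equations have a determinant which is not
identically zero. Cramer's rule for these four shows that $X$ agrees, off a
finite set, with a meromorphic function.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $X$ be a meromorphic matrix function on $\bbS^1$ which is Hermitian with
$0<X\le\Id$ off a finite set. Then $X=C^*C$ for some $C\in\Lpos$.
\end{lemma}

\begin{proof}
Choose a scalar polynomial $p$, with $p(0)=1$ and all its zeros on $\bbS^1$,
such that $R=pX^{-1}$ is analytic on $\bbS^1$. Put
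\[
  \langle A,A'\rangle=\int\tr\bigl(AX^{-1}A'^{\,*}\bigr),\qquad
  V=\{A\in L^2_+:\langle A,A\rangle<\infty\}.
\]
Because $X^{-1}\ge\Id$, this weighted norm dominates the $L^2$ norm. Hence
$V$ is closed in the weighted $L^2$ space, and $A\mapsto A(0)$ is continuous
on $V$. Also $p\Id\in V$, since $|p|^2X^{-1}=\bar pR$ is bounded. The closed
affine subspace $\{A\in V:A(0)=\Id\}$ is therefore nonempty. Let $G$ be its
element of least norm.

Then $G$ is orthogonal to every element of $V$ that vanishes at $0$, in
particular to $\lambda^kEA$ for $k\ge1$, $A\in V$ and any constant matrix
$E$. As $E$ is arbitrary, the integrable function $AX^{-1}G^*$ satisfies
\begin{equation}\label{eq:orth}
  \int\lambda^k\,AX^{-1}G^*=0\qquad(k\ge1,\ A\in V).
\end{equation}
That is, its negative Fourier coefficients vanish. We use this twice.

\emph{Take $A=G$.} The function $M=GX^{-1}G^*$ is Hermitian, so its positive
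Fourier coefficients vanish together with the negative ones. Thus $M$ is
constant.

\emph{Take $A=p\Id$.} The function $K=RG^*$ has no negative Fourier
coefficients. The others are
\[
  K_k=\sum_{l\ge0}R_{k+l}\,G_l^* ,
\]
and they decay exponentially, because the $R_m$ do and the $G_l$ are bounded.
So $K$ is holomorphic on a neighborhood of $\overline{I_1}$.

It follows that $G=(R^{-1}K)^*$ is meromorphic on $\bbS^1$. Being in $L^2_+$,
it is analytic by \eqref{eq:pole}, and holomorphic on a neighborhood of
$\overline{I_1}$. From $G(0)=\Id$ we get $\det G\not\equiv0$ on $\bbS^1$, so
$M$ is positive definite. The identity
\[
  GK=pM
\]
holds on $\bbS^1$ and hence on $I_1$, where $p$ has no zeros. Therefore $G$
is invertible on $I_1$. Finally, write the constant positive definite matrix
$M^{-1}$ as $B^*B$ with $B\in\calB$, and put $C=BG$. Then $C(0)=B$, so
$C\in\Lpos$, and $C^*C=G^*M^{-1}G=X$.
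\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $X$ from Lemma~\ref{lem:form} and write $X=C^*C$ by
Lemma~\ref{lem:factor}. Each $F_j=C\calH_jC^{-1}$ is meromorphic on $\bbS^1$,
and off a finite set
\[
  F_j^*F_j=(C^*)^{-1}\,\calH_j^*X\calH_j\,C^{-1}=(C^*)^{-1}XC^{-1}=\Id .
\]
So $F_j$ is bounded on $\bbS^1$, and analytic by \eqref{eq:pole}. Choose
$s<1$ such that all the $F_j$ are holomorphic on $A_s$. The identity
$F_j^*F_j=\Id$ persists on $A_s$, and thus $F_j\in\Luni$ for every
$r\in(s,1]$.
\end{proof}

\begin{remark}
The size of the matrices mattered only in showing that $S$ is scalar. By
Schur's lemma the same proof applies to $\mathrm{GL}_N(\C)$-valued loops
whose values are irreducible and simultaneously unitarizable off a finite
set.
\end{remark}

\section{The dressing for trinoids}\label{sec:trinoids}

The monodromy of a trinoid potential is $\SL$-valued and holomorphic on
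$\C^*$. We record the form which Theorem~\ref{thm:main} takes in that
situation.

\begin{corollary}\label{cor:dress}
Suppose in Theorem~\ref{thm:main} that the $\calH_j$ are restrictions of
holomorphic maps $\C^*\to\SL$. Then there are holomorphic maps
$\widehat C:I_1\to\SL$ and $F_j:\C^*\to\SL$ with $\widehat C(0)\in\calB$,
$F_j^*=F_j^{-1}$, and $\widehat C\calH_j\widehat C^{-1}=F_j$ on
$I_1\setminus\{0\}$.
\end{corollary}

\begin{proof}
Since $C$ is invertible on $I_1$, the map $F_j=C\calH_jC^{-1}$ is holomorphic
on $\{0<|\lambda|<1/s\}$, with determinant $1$. The formula
$F_j=(F_j^*)^{-1}$ continues it to $\C^*$. Put
$\widehat C=(\det C)^{-1/2}C$, with the square root on $I_1$ that is positive
at $0$.
\end{proof}

Thus for every $r\in(0,1)$, dressing by $\widehat C$ makes the monodromy
$r$-unitary. This is what the existence proof for trinoids in $\R^3$,
$\bbS^3$ and $\mathbb{H}^3$ \cite[Theorem 10.5]{SKKR} requires of the
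unitarization theorem. The other parts of that proof, namely the pointwise
inequalities and the closing conditions, are unaffected and are not repeated
here.

\begin{thebibliography}{99}

\bibitem{BGKM}
I.~Biswas, S.~Guin, P.~Kumar and S.~R.~R.~Mohanty,
\emph{Finite Toeplitz bounds for the metric in the DPW method},
arXiv:2612.12416.

\bibitem{DPW}
J.~Dorfmeister, F.~Pedit and H.~Wu,
\emph{Weierstrass type representation of harmonic maps into symmetric
spaces}, Comm. Anal. Geom. \textbf{6} (1998), 633--668.

\bibitem{DW}
J.~Dorfmeister and H.~Wu,
\emph{Unitarization of loop group representations of fundamental groups},
Nagoya Math. J. \textbf{187} (2007), 1--33.

\bibitem{EJL}
L.~Ephremidze, G.~Janashia and E.~Lagvilava,
\emph{A simple proof of the matrix-valued Fej\'er--Riesz theorem},
arXiv:0708.2179.

\bibitem{HL}
H.~Helson and D.~Lowdenslager,
\emph{Prediction theory and Fourier series in several variables},
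Acta Math. \textbf{99} (1958), 165--202.

\bibitem{McI}
I.~McIntosh,
\emph{Global solutions of the elliptic 2D periodic Toda lattice},
Nonlinearity \textbf{7} (1994), 85--108.

\bibitem{PS}
A.~Pressley and G.~Segal,
\emph{Loop groups}, Oxford University Press, 1986.

\bibitem{RS}
W.~Rossman and N.~Schmitt,
\emph{Simultaneous unitarizability of $\mathrm{SL}_n\C$-valued maps, and
constant mean curvature $k$-noid monodromy}, arXiv:math/0608651.

\bibitem{Sch}
N.~Schmitt,
\emph{Constant mean curvature trinoids}, arXiv:math/0403036.

\bibitem{SKKR}
N.~Schmitt, M.~Kilian, S.-P.~Kobayashi and W.~Rossman,
\emph{Unitarization of monodromy representations and constant mean curvature
trinoids in 3-dimensional space forms},
J. London Math. Soc. (2) \textbf{75} (2007), 563--581.
Numbering follows arXiv:math/0403366.

\bibitem{WM}
N.~Wiener and P.~Masani,
\emph{The prediction theory of multivariate stochastic processes, I},
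Acta Math. \textbf{98} (1957), 111--150.

\end{thebibliography}

\end{document}
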